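\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\spnewtheorem{obs}{Observation}{\bfseries}{\itshape}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}[1]{\mbox{\textbf{RR-#1}}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1.}}

\begin{document}
\title{A Short Proof of an Upper Bound for Max-2-SAT:\\ A Pseudo-Boolean Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
{\sc Max-2-Sat} is the task of satisfying as many as possible of $K$ given clauses with at most two literals each. Raible and Fernau showed that it can be solved in time $\Oh^*(2^{K/6.2158})$ and polynomial space. We give a short, self-contained proof of this theorem, with $6.22$ in place of $6.2158$. The formula is treated as a quadratic polynomial, and the measure distinguishes two kinds of variables of degree four. The algorithm has five branching rules, and their analysis comes down to two numerical inequalities.
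\end{abstract}

\section{Introduction}

\head{Our Problem}
The input of {\sc Max-2-Sat} is a multiset of $K$ clauses, each a disjunction of one or two literals. The goal is an assignment that makes as many of them true as possible. The problem is NP-hard. We are interested in exact algorithms that work in polynomial space and whose run time is bounded in terms of $K$. The notation $\Oh^*$ hides polynomial factors.

\head{Results So Far}
Gramm et al.~\cite{GHNR} obtained a run time of $\Oh^*(2^{K/5})$. Kojevnikov and Kulikov~\cite{KojKul} reached $\Oh^*(2^{K/5.5})$ by weighting the variables according to their degrees. With clause learning, Kulikov and Kutzkov improved this to $\Oh^*(2^{K/5.88})$~\cite{KulKut07} and later to $\Oh^*(2^{K/6})$~\cite{KulKut09}. The bound $\Oh^*(2^{K/6.2158})$ is due to Raible and Fernau~\cite{RF}. Their proof uses ten branching priorities, imports the degree five strategy of~\cite{KulKut07}, and analyzes branchings in 4-, 5- and 6-regular graphs jointly with each possible preceding branching. Gaspers and Sorkin~\cite{GS} went on to $\Oh^*(2^{K/6.321})$ by an extensive case analysis whose weights come from a convex program solved by computer. Kutzkov~\cite{Kut26} lists this as the best known bound.

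If exponential space is allowed, Gaspers' recent, computer-assisted pathwidth bound gives time $2^{7K/48+o(K)}$~\cite{Gas26}. Both \cite{Gas26} and \cite{Kut26} also report on two preprints that claim to refute the Exponential Time Hypothesis. If correct, these would asymptotically supersede all of the above bounds. We know them only from those reports and make no use of them.

\head{Our Results}
We prove the theorem of Raible and Fernau in a slightly stronger form: {\sc Max-2-Sat} can be solved deterministically in time $\Oh^*(2^{K/6.22})$ and polynomial space. This does not reach the bound of~\cite{GS}; the contribution is the proof. It quotes no earlier result. Every branching is binary and is analyzed on its own, and regular graphs of degree four or more need no separate analysis.

Several ingredients are borrowed. The polynomial formulation and its derivatives are standard in pseudo-Boolean optimization~\cite{BH}. Degree weights come from~\cite{KojKul}, as does the fact that a variable of degree three is set in one of the two branches on a neighbor. From~\cite{RF} we take the choice of a degree four variable next to one of degree three and, for cubic graphs, the two branching vectors and the use of parity. The reduction rules and branchings are credited where they appear. What we have not seen in earlier analyses of this problem is a weight that depends on the range of a variable's derivative, and the use of a symmetry to exclude the bad 4-regular case.

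\head{Basic Definitions and Terminology}
Variables take the values $0$ and $1$, and $\bar v=1-v$. A \emph{literal} is a variable or its negation. An \emph{instance} is a multilinear polynomial
\[
 f=c+\sum_{v\in V}c_v\,v+\sum_{\{u,v\}\subseteq V}c_{uv}\,uv
\]
with integer coefficients, which is to be maximized. A formula becomes an instance if we add up $\ell$ for each clause $(\ell)$ and $1-\bar\ell_1\bar\ell_2$ for each clause $(\ell_1\vee\ell_2)$, using $v^2=v$.

The \emph{variable graph} $G$ has vertex set $V$ and $|c_{uv}|$ parallel edges between $u$ and $v$. For a formula with $K$ clauses it has at most $K$ edges. The degree $d(v)$ counts edges with multiplicity. We write $N(v)$ for the set of neighbors of $v$, put $N[v]=N(v)\cup\{v\}$, and let $N(S)$ be the set of variables outside $S\subseteq V$ with a neighbor in $S$. \emph{Setting} $v$ to a value $i$ gives the instance $f[v=i]$, whose graph is $G-v$.

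The \emph{derivative} of $f$ at $v$ is $\partial_vf=f[v=1]-f[v=0]=c_v+\sum_u c_{uv}u$. Let
\[
 p(v)=\max\partial_vf \qquad\text{and}\qquad q(v)=\max(-\partial_vf),
\]
where the maxima range over all assignments. The pair $(p(v),q(v))$ is the \emph{type} of $v$. We call $v$ \emph{tight} if $\min\{p(v),q(v)\}=1$ and \emph{balanced} if $p(v)=q(v)$. Substituting $\bar v$ for $v$ swaps $p(v)$ and $q(v)$ and preserves $G$, $\max f$ and all other types. So whenever we operate on a tight variable $v$, we may and do assume that $p(v)=1$.

\section{Reduction Rules \& Basic Observations}

For $u\in N(v)$ let $\ell_{vu}=u$ if $c_{uv}<0$, and $\ell_{vu}=\bar u$ if $c_{uv}>0$. Then
\begin{equation}\label{eq:der}
 \partial_vf=p(v)-\sum_{u\in N(v)}|c_{uv}|\,\ell_{vu}.
\end{equation}
The following facts can be read off from~\eqref{eq:der}.

\begin{obs}\label{obs}
\begin{enumerate}
\item\label{obs:deg} $p(v)+q(v)=d(v)$.
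\item\label{obs:set} Setting a neighbor $u$ of $v$ lowers $p(v)$ by $|c_{uv}|$ for one of the two values of $u$, and lowers $q(v)$ by $|c_{uv}|$ for the other.
\item\label{obs:tight} If $p(v)=1$, then $\partial_vf=1$ when all $\ell_{vu}$ are $0$, and $\partial_vf\le0$ otherwise.
\end{enumerate}
\end{obs}

We use four reduction rules.
\begin{description}
\item[RR-1] If $p(v)\le0$, set $v$ to $0$. Otherwise, if $q(v)\le0$, set $v$ to $1$.
\item[RR-2] If $1\le|S|\le6$ and $|N(S)|\le2$, delete the variables of $S$ and replace $f$ by its maximum over these variables.
\item[RR-3] If $v$ is tight and is incident with parallel edges, replace $f$ by
\[
 f[v=0]+v\Bigl(1-\sum_{u\in N(v)}\ell_{vu}\Bigr).
\]
\item[RR-4] If all variables of a component of $G$ are balanced, set one of them to $0$.
\end{description}
\RR1 is the classical domination rule~\cite{BH,GHNR}. \RR2 corresponds to the elimination of low-degree vertices in~\cite{SS} and of small sets behind 1- and 2-cuts in~\cite{GS}. \RR3 rests on the usual quadratic representation of a product of literals~\cite{FD}. \RR4 is the familiar symmetry of {\sc Maximum Cut}.

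\begin{lemma}\label{lem:rules}
Each rule produces an instance with the same maximum. Neither a rule nor the setting of a variable increases $p(u)$, $q(u)$ or $d(u)$ for any remaining variable $u$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs}.\ref{obs:deg}, the claim on $d$ follows from those on $p$ and $q$. Setting a variable only restricts the assignments over which $p$ and $q$ are maximized, and \RR1 clearly preserves the maximum.

In \RR2, maximize the sum of the terms that involve $S$. The result is an integer-valued function of at most two variables, hence a polynomial of degree at most two with integer coefficients. So the new function $f'$ is an instance, and $\max f'=\max f$. Let $u\notin S$, let $z$ be an assignment to the other variables outside $S$, and let $y$ be a best assignment to $S$ given $u=1$ and $z$. Then
\[
 f'(1,z)-f'(0,z)\le f(1,z,y)-f(0,z,y)\le p(u).
\]
The argument for $q(u)$ is symmetric.

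In \RR3, the maximum over $v$ is $f[v=0]+\prod_u\bar\ell_{vu}$ both before and after, by Observation~\ref{obs}.\ref{obs:tight}. The value $p(v)$ stays $1$ and $q(v)$ drops. For $u\ne v$, the only change in $\partial_uf$ is that the coefficient $c_{uv}$ of $v$ is replaced by its sign. So each new value of $\partial_uf$ lies between two old ones.

For \RR4, write every variable as $v=(1+s_v)/2$ with $s_v=\pm1$. The coefficient of the monomial $s_v$ in $f$ is half the average of $\partial_vf$, which by~\eqref{eq:der} makes it $(p(v)-q(v))/4$. Hence the $s_v$ of the component occur only in products of two of them, and negating all of them leaves $f$ unchanged. Some optimal assignment therefore gives the chosen variable the value $0$.\qed
\end{proof}

To \emph{reduce} an instance, we keep applying the first applicable rule of the list. When none applies, the instance is \emph{reduced}. Every application removes a variable or an edge, and neither number ever grows. So reducing takes polynomial time. The next lemma only spells out that no rule applies.

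\begin{lemma}\label{lem:red}
A reduced instance has the following properties.
\begin{enumerate}
\item\label{red:three} $|N(S)|\ge3$ whenever $1\le|S|\le6$. In particular, every variable $u$ has at least three distinct neighbors, so $|c_{uv}|\le d(u)-2$ for all $v$.
\item\label{red:types} $p(v),q(v)\ge1$ for all $v$. So a variable of degree three is tight, and one of degree four is either tight or balanced.
\item\label{red:simple} No tight variable is incident with parallel edges.
\item\label{red:sym} Every component of $G$ contains a variable that is not balanced.
\end{enumerate}
\end{lemma}

\section{The Algorithm}

The measure $\gamma(f)$ of a reduced instance is the sum of the weights of its variables, which are as follows.
\[
\begin{array}{l|@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
 \text{degree}\ & 3 & 4\text{, tight} & 4\text{, balanced} & 5 & d\ge6\\ \hline
 \text{weight}\ & 0.96 & 1.56 & 1.83 & 2.46 & d/2
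\end{array}
\]
No weight exceeds half the degree, so $\gamma(f)$ is at most the number of edges of $G$.

A branching turns a reduced instance into two reduced instances. Its \emph{vector} $(x,y)$ records the decrease of $\gamma$ in the two branches. A vector is \emph{good} if
\[
 2^{-x/6.22}+2^{-y/6.22}\le1 .
\]
The good vectors form a convex set that is invariant under swapping the two entries. A vector that \emph{dominates} a good one, that is, is at least as large in both entries, is good as well. Clearly $(6.22,6.22)$ is good. The only other numerical facts we need are that
\begin{equation}\label{eq:good}
 A=(5.40,\,7.14)\qquad\text{and}\qquad B=(3.84,\,9.60)
\end{equation}
are good. Indeed, the two sums are less than $0.548+0.452$ and $0.652+0.344$, respectively.

\head{Branching Priorities}
\emph{Plain branching} on $v$ sets $v$ to $0$ in one branch and to $1$ in the other. \emph{Forcing branching} on a tight variable $v$ sets $v$ to $0$ in the first branch. In the second it sets $v$ to $1$ and every $u\in N(v)$ so that $\ell_{vu}=0$. By Observation~\ref{obs}.\ref{obs:tight}, one of the two branches attains $\max f$. This is the usual branching for {\sc Maximum Independent Set}, and the simplest case of the clause learning in~\cite{KulKut07}. We use the first of the following priorities that applies.
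\begin{enumerate}
\item If the maximum degree is at least five, use plain branching on a variable $v$ of maximum degree.
\item If some $v$ of degree four is tight, use forcing branching on $v$.
\item If some $v$ of degree four has a neighbor of degree three, use plain branching on $v$.
\item If exactly three edges leave some set $S$ with $3\le|S|\le5$, use forcing branching on some $v\in N(S)$. In the first branch, begin the reduction by applying \RR2 to $S$.
\item Use forcing branching on any variable $v$.
\end{enumerate}
Suppose that priorities 1--3 do not apply. Then the variables of degree four are balanced and adjacent only to each other, so by Lemma~\ref{lem:red}.\ref{red:sym} there are none. Hence in priorities 4 and 5 the graph $G$ is simple and cubic, and $v$ is tight, as forcing branching requires.

\begin{algorithm}
\textbf{Procedure:} Solve($f$), where $f$ is reduced
\begin{algorithmic}[1]
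\STATE If $f$ has no variables, \textbf{return} the constant $f$.
\STATE Branch according to the first applicable priority.
\STATE Reduce the two resulting instances to $f_1$ and $f_2$.
\STATE \textbf{return} $\max\{\mbox{Solve}(f_1),\mbox{Solve}(f_2)\}$.
\end{algorithmic}
\caption{Computing the maximum of an instance.}
\label{alg}
\end{algorithm}

\head{Key Ideas}
Suppose the weights $\omega_d$ depended on the degree alone. With $\omega_6=3$, plain branching in 6- and 5-regular graphs would ask for $3+6(3-\omega_5)\ge6.22$ and $\omega_5+5(\omega_5-\omega_4)\ge6.22$, and so for $\omega_4\le1.712$. This is too little for our treatment of balanced variables. However, a variable of degree five that loses an edge cannot become balanced in both branches. What counts is therefore essentially the mean of the two weights of degree four, which is $1.695$. The low weight of tight variables is affordable because they admit forcing branching. Finally, a 4-regular graph without tight variables needs no branching, since \RR4 applies to it.

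\section{The Analysis}

\begin{theorem}\label{thm}
{\sc Max-2-Sat} can be solved deterministically in time $\Oh^*(2^{K/6.22})$, and hence in time $\Oh^*(2^{K/6.2158})$, using polynomial space.
\end{theorem}

We translate the formula into an instance, reduce it and run Alg.~\ref{alg}. Below we show that every branching has a good vector. By induction, the search tree of $f$ then has at most $2^{\gamma(f)/6.22}$ leaves, and initially $\gamma(f)\le K$ by Lemma~\ref{lem:rules}. The depth of the tree is at most $|V|$. All instances that occur take values in $[0,K]$, because \RR3 only raises values and preserves the maximum. So their coefficients are of size $\Oh(K)$, and each node costs polynomial time and space. An optimal assignment is recovered by undoing the rules, choosing best values for $S$ in \RR2 and for $v$ in \RR3.

Consider one branch, which leads from the reduced instance $f$ to the reduced instance $f'$. Degrees and neighborhoods refer to $f$ unless stated otherwise. If $u$ has degree $d'$ in $f'$, we say that $u$ makes $d(u)-d'$ \emph{steps}, and the decrease of its weight is its \emph{loss}. Here a deleted variable counts as having degree $2$ and weight $0$.

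A variable is \emph{fixed} if it is set by the branching, or by \RR1 before any other rule is used. Except in the first branch of priority 4, \RR1 is exhausted first. So a variable $u$ is fixed whenever setting other fixed variables makes $\min\{p(u),q(u)\}\le0$. In particular, this happens when they leave $u$ with at most one edge.

\begin{lemma}\label{lem:steps}
The following holds in each branch on a variable $v$.
\begin{enumerate}
\item\label{st:edges} A variable $u$ joined by $j$ edges to fixed variables makes at least $\min\{j,d(u)-2\}$ steps. In particular, each $u\in N(v)$ makes at least $|c_{uv}|$ steps.
\item\label{st:three} If $S$ consists of fixed variables and $1\le|S|\le6$, then the variables outside $S$ make at least three steps in total.
\item\label{st:even} The total number of steps is even.
\item\label{st:loss} Every variable loses at least $0.5$ per step. It loses at least $0.54$ per step if its degree is at most six, at least $0.6$ if its degree is at most five, and at least $0.87$ if it has degree three or is balanced of degree four.
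\end{enumerate}
\end{lemma}
\begin{proof}
1. A deleted variable makes $d(u)-2$ steps. Any other has degree $d(u)-j$ once the fixed variables are set, and this degree does not grow by Lemma~\ref{lem:rules}. The second claim follows from Lemma~\ref{lem:red}.\ref{red:three}.

2. We have $|N(S)|\ge3$, and each variable of $N(S)$ makes a step by item 1.

3. The number of steps is the decrease of $\sum_u(d(u)-2)$, and this sum is even in every graph.

4. By Lemma~\ref{lem:rules}, a variable that keeps its degree keeps its type and hence its weight. The rest is read off from the table of weights.\qed
\end{proof}

\subsection{$G$ has Maximum Degree at Least Four}

\head{Priority 1}
The neighbors of $v$ make at least $d(v)$ steps in each branch. If $d(v)\ge7$, then $\gamma$ drops by at least $3.5+7\cdot0.5=7$ in both branches. If $d(v)=6$, it drops by at least $3+6\cdot0.54=6.24$. In either case the vector is good.

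Let $d(v)=5$. Then $\gamma$ drops by at least $2.46+5\cdot0.6=5.46$ in each branch. To bound the sum of the two drops, take $u\in N(v)$ and put $j=|c_{uv}|$. In both branches $u$ makes at least $j$ steps. Moreover, $\min\{p(u),q(u)\}$ is at most $2$, and by Observation~\ref{obs}.\ref{obs:set} it falls by $j$ in one of the branches. In that branch $u$ cannot end with type $(2,2)$, and it is deleted if it is tight or if $j\ge2$. This gives the following lower bounds on the losses of $u$.
\[
\begin{array}{l|@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
 d(u) & 3 & 4\text{, tight} & 4\text{, balanced} & 5 & 4 & 5 & 5\\
 j & 1 & 1 & 1 & 1 & 2 & 2 & 3\\ \hline
 \text{that branch} & 0.96 & 1.56 & 0.87 & 0.90 & 1.56 & 2.46 & 2.46\\
 \text{other branch}\ & 0.96 & 0.60 & 0.87 & 0.63 & 1.56 & 1.50 & 2.46
\end{array}
\]
In every column the two losses add up to at least $1.53j$. So the two drops of $\gamma$ add up to at least $2\cdot2.46+5\cdot1.53=12.57$. A vector with entries at least $5.40$ and sum at least $12.54$ dominates a point on the segment from $A=(5.40,7.14)$ to $(7.14,5.40)$. Hence it is good.

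\head{Priority 2}
Now all degrees are at most four, and $v$ has four distinct neighbors by Lemma~\ref{lem:red}.\ref{red:simple}. Each of them makes a step in the first branch and is deleted in the second. Its losses are thus at least $(0.96,0.96)$ if it has degree three, and at least $(0.60,1.56)$ otherwise. In the second branch, the variables outside $N[v]$ lose at least $3\cdot0.6=1.8$ by Lemma~\ref{lem:steps}.\ref{st:three}. If $i$ neighbors have degree three, the vector therefore dominates
\begin{multline*}
 (1.56,\,1.56+1.8)+i\,(0.96,\,0.96)+(4-i)\,(0.60,\,1.56)\\
 =\tfrac i4\,(5.40,\,7.20)+\tfrac{4-i}4\,(3.96,\,9.60).
\end{multline*}
This dominates $\frac i4A+\frac{4-i}4B$, which is good.

\head{Priority 3}
Now every variable has degree three or is balanced of degree four, so every step loses at least $0.87$. Let $u\in N(v)$ have degree three. In both branches $v$ and $u$ are deleted. They make three steps and lose $1.83+0.96=2.79$. The other three edges at $v$ cause three more steps. So $\gamma$ drops by at least $2.79+3\cdot0.87=5.40$.

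As $u$ is tight, it is fixed in one of the branches by Observation~\ref{obs}.\ref{obs:set}. We claim that this branch has a seventh step. Let $y$ and $z$ be the other two neighbors of $u$. If one of them has degree at least three in $G-v$, then by Lemma~\ref{lem:steps}.\ref{st:edges} its edge to $u$ causes a step not yet counted. Otherwise both have degree at most one in $G-\{u,v\}$ and are fixed. Then $v,u,y,z$ make at least five steps, and Lemma~\ref{lem:steps}.\ref{st:three} supplies three more. This proves the claim.

By parity the branch has at least eight steps, so there $\gamma$ drops by at least $2.79+5\cdot0.87=7.14$. Up to the order of its entries, the vector dominates $A$.

\subsection{The Cubic Case}

Here $G$ is simple and cubic, so every step deletes a variable and loses $0.96$. The first branch has at least four steps, those of $N[v]$. In the second branch all of $N[v]$ is fixed. So it has at least $4+3$ steps, and by parity at least eight.

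\head{Priority 4}
Since $|N(S)|\ge3$, the three edges leaving $S$ end in distinct variables. So $v$ has two neighbors outside $S$, and once $v$ is set, \RR2 does apply to $S$. The first branch thus deletes $S$, $v$ and these two neighbors, which are at least six variables. The vector dominates $0.96\cdot(6,8)=(5.76,7.68)$, and hence $A$.

\head{Priority 5}
Priority 4 does not apply, so $G$ has no triangle, and six edges leave $N[v]$. No variable $y\notin N[v]$ receives three of them, since otherwise priority 4 would apply to $N[v]\cup\{y\}$.

Consider the second branch. If at most one variable outside $N[v]$ receives two of the six edges, then $N[v]$ has at least five neighbors, and there are at least $4+5$ steps. Otherwise, take two variables that receive two edges each. They are left with one edge each and so are fixed. With $N[v]$ they form a set of six fixed variables, and Lemma~\ref{lem:steps}.\ref{st:three} gives at least $6+3$ steps. In both cases there are at least ten steps by parity. The vector dominates $0.96\cdot(4,10)=B$.

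Every branching thus has a good vector, and Theorem~\ref{thm} is proved.\qed

\section{Conclusion}

We have derived the bound of Raible and Fernau~\cite{RF} from four reduction rules, five priorities and the two vectors in~\eqref{eq:good}. Most of the saving comes from recording the type of a variable along with its degree. Types never grow, so a single lemma controls all reductions, and one extra weight makes plain branching sufficient from degree five upwards. Only the number of edges of the variable graph enters the exponent. Hence 1-clauses need not be counted in $K$, and conjunctions of two literals may be mixed with the clauses, as they may in~\cite{GS}. We leave open whether the constant $6.321$ of~\cite{GS} has an equally short proof.

\end{document}
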